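\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[Resurgence and growth of Dyson--Schwinger equations]{Resurgence and the large-order growth of\\ Dyson--Schwinger equations with\\ a meromorphic Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the anomalous dimension of Dyson-Schwinger equations with a single meromorphic Mellin transform. We prove that it is resurgent, and we give the complete asymptotic expansion of its coefficients for poles of any order. The leading Stokes constant is nonzero if the leading pole is real and the real Mellin transform has no zero between that pole and the origin. When the Mellin transform is the reciprocal of a polynomial with real roots, this makes the asymptotic theorem of Borinsky, Dunne and Yeats unconditional, proves their conjecture on the dominant root, and settles the repeated root case. We also show that the solution of their equation is never holonomic.
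\end{abstract}

\maketitle

\section{Introduction}

Inserting a 1-loop propagator graph repeatedly into one of its own edges leads to a Dyson-Schwinger equation of the form
\begin{equation}\label{eq dse}
G(x,L)=1-x\,G(x,\partial_\rho)^{1+s}(e^{L\rho}-1)F(\rho)\big|_{\rho=0}.
\end{equation}
The \emph{Mellin transform} $F(\rho)=\sum_{k\ge0}c_k\rho^{k-1}$ encodes the graph, and the number $s$ records how the insertions are made. We scale $x$ so that $c_0=1$, and we exclude the linear case $s=0$ and the trivial case $s=-1$. The formal solution $G=1-\gamma(x)L+\bigO(L^2)$ is determined by the \emph{anomalous dimension} $\gamma(x)=\sum_{n\ge1}g_nx^n$.

Borinsky, Dunne and Yeats \cite{BDY} considered $s=-2$ and
\begin{equation}\label{eq poly}
F(\rho)=\frac{1}{\rho(1-a_1\rho)\cdots(1-a_m\rho)}
\end{equation}
with integers $0<a_1\le\dots\le a_m$. They showed that $g_n$ counts labelled tubings of rooted trees, and derived from this a system of $m$ differential equations for $\gamma$. Their result on the growth of $g_n$ \cite[Theorem~4.1, Corollary~4.2]{BDY} assumes that the $a_i$ are distinct and that the solutions of the system lie in a ring of factorially divergent power series \cite{Bor}. It concludes that $g_n\sim S(2a_q)^n\Gamma(n+\beta_q)$ for some index $q$ and some constant $S$, possibly zero. They conjecture that $q=m$ is the right index, leave the growth open for repeated roots, and suspect that $\gamma$ is non-holonomic for most choices of the $a_i$.

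Here we settle these questions. Our main result for \eqref{eq poly} is that, if $a_m$ occurs exactly $r$ times, then
\begin{equation}\label{eq intro}
g_n\sim S\,(2a_m)^{n-1}\,\Gamma(n+\beta)\,e^{Q(n)}\Big(1+\sum_{k\ge1}d_kn^{-k/r}\Big)\qquad\text{with } S>0,
\end{equation}
where $\beta$ is explicit and $Q$ is an explicit polynomial of degree $r-1$ in $n^{1/r}$ (Corollary~\ref{cor roots}). For instance, $a_1=a_2=1$ gives the leading term $S\,2^{n-1}n!\,e^{\sqrt{2n}}$.

The proofs are not tied to \eqref{eq poly}, and most of them apply when $F$ has infinitely many poles. In Section~\ref{sec system} we extend the system of \cite{BDY} to an arbitrary Mellin transform. In Section~\ref{sec resurgence} we prove that $\gamma$ is resurgent for every $s$ and every $F$ that is meromorphic on $\C$ (Theorem~\ref{thm resurgence}). In Section~\ref{sec asymptotics} we find the asymptotic expansion of $g_n$ for any number of nearest poles, of any orders (Theorem~\ref{thm expansion}). We then show that the leading Stokes constant is nonzero (Theorem~\ref{thm stokes}), by a positivity argument that covers real roots of either sign. Some hypothesis is needed there: for $F(\rho)=\pi\cot\pi\rho$ and $s=-2$, the anomalous dimension is a rational function. In Section~\ref{sec holonomic} we prove non-holonomicity for $s=-2$ and all nonzero complex $a_i$.

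The cases of \eqref{eq poly} coming from Yukawa and $\phi^3$ theory go back to Broadhurst and Kreimer \cite{BK}, and their transseries were studied in \cite{BD,BDM,BB}. For $m=1$ the full expansion \eqref{eq intro} is proved in \cite{Bor} and non-holonomicity in \cite{Kl}. Balduf \cite{Bal} determined growth parameters empirically for three Mellin transforms and several values of $s$. Costin's general theory \cite{Cos} requires non-resonance, which fails for rational roots once $m\ge2$. Kamimoto \cite{Kam} proves resurgence for finite systems without that requirement, but does not determine the growth of the coefficients. A related equation with a two-variable Mellin transform is studied in the Borel plane in \cite{BC,Cl}.

\section{A differential equation system for any Mellin transform}\label{sec system}

Put $H(\rho)=\rho F(\rho)=\sum_{k\ge0}c_k\rho^k$. The solution of \eqref{eq dse} satisfies the renormalization group equation $\partial_LG=\Theta G$, where $\Theta=-\gamma(x)(1+sx\partial_x)$, see \cite{KY,Bal}. By the chain rule $xG^{1+s}$ satisfies the same equation, so $xG^{1+s}=e^{L\Theta}x$. The coefficient of $L$ in \eqref{eq dse} then gives
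\begin{equation}\label{eq gamma}
\gamma=H(\Theta)\,x .
\end{equation}
This equation is known, see \cite{Bal,BCE}. For $s=-2$ and the Mellin transform \eqref{eq poly} it is \cite[Corollary~3.7]{BDY}. The sign in \eqref{eq dse} was chosen so that the two agree.

It is convenient to rescale. Throughout we write
\[
\nu=-1/s,\qquad \alpha=1-\nu\ne0,\qquad f(x)=-s\,\gamma(-x/s)=\sum_{n\ge1}f_nx^n,
\]
so that $g_n=(-s)^{n-1}f_n$. Equation \eqref{eq gamma} becomes
\begin{equation}\label{eq f}
f=H(\theta)\,x,\qquad \theta=f(x)(x\partial_x-\nu).
\end{equation}
It has a unique solution in $x\C[[x]]$, with $f_1=1$ and $f_2=\alpha c_1$. Replacing $H(\rho)$ by $H(p\rho)$ multiplies $f_n$ by $p^{n-1}$, and we use this to normalize the position of a pole.

For a power series $v(\rho)$, let $\ell(v)=v(0)$ and $Bv=(v(\rho)-v(0))/\rho$.

\begin{prop}\label{prop system}
The series $V(x,\rho)=\sum_{k\ge0}(B^kH)(\rho)\,\theta^kx$ satisfies
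\[
V=xH+f\cdot(x\partial_x-\nu)BV,\qquad f=\ell(V).
\]
Equivalently, its coefficients $V_n=[x^n]V$ satisfy $V_1=H$, $f_n=\ell(V_n)$ and
\begin{equation}\label{eq rec}
V_n=\sum_{j=1}^{n-1}(n-j-\nu)\,\ell(V_j)\,BV_{n-j}\qquad\text{for } n\ge2.
\end{equation}
\end{prop}

\begin{proof}
The terms with $k\ge1$ add up to $\theta BV$. Since $\ell(B^kH)=c_k$, we have $\ell(V)=H(\theta)x=f$.
\end{proof}

\begin{remark}
For \eqref{eq poly} the series $B^kH$ span a space of dimension $m$, and Proposition~\ref{prop system} is the system of \cite[Theorem~3.5]{BDY} in other coordinates. In general the system is infinite, and a pole of $H$ of order $r$ at $p$ contributes a Jordan block of $B$ of size $r$ with eigenvalue $1/p$.
\end{remark}

\section{Resurgence of the anomalous dimension}\label{sec resurgence}

The \emph{Borel transform} of $a=\sum_{n\ge0}a_nx^n$ is $\hat a(\zeta)=\sum_{n\ge1}a_n\zeta^{n-1}/(n-1)!$. It turns products of series without constant term into convolutions. As in \cite{KS}, we call $a$ \emph{resurgent} if $\hat a$ converges near $0$ and, for each $\lambda$, there is a finite set such that $\hat a$ continues analytically along all paths from $0$ of length less than $\lambda$ that avoid this set after their starting point.

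Suppose that $H$ extends holomorphically to an open set $U$ containing $0$, and put
\[
\Omega_\lambda=\{p_1+\dots+p_k\;:\;k\ge1,\ p_i\in\C\setminus U,\ |p_1|+\dots+|p_k|\le\lambda\}.
\]

\begin{thm}\label{thm resurgence}
The Borel transform $\hat f$ converges near $0$ and has the following properties.
\begin{itemize}
\item[(a)] It continues analytically along every path $\lambda\mapsto\zeta(\lambda)$ from $0$, parametrized by arc length, such that $\zeta(\lambda)\notin\Omega_\lambda$ for all $\lambda$. In particular, $\gamma$ is resurgent if $F$ is meromorphic on $\C$.
\item[(b)] Suppose that $U$ contains a closed sector $\Sigma$ with vertex $0$, in which $F(\rho)=\bigO(|\rho|^{-\epsilon})$ at infinity for some $\epsilon>0$. Then $f$ is Borel summable in every direction interior to $\Sigma$.
\end{itemize}
\end{thm}

\begin{proof}
We construct a Banach algebra of series in which $x$ has small norm, and solve \eqref{eq f} there by contraction. Fix $d>0$ such that $U$ contains the disc $|\rho|\le d$.

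\emph{The paths.} The set $\mathcal S=\{(0,0)\}\cup\{(\lambda,\omega):\omega\in\Omega_\lambda\}\subset\R\times\C$ is closed and stable under addition. Hence the Euclidean distance $\eta$ to $\mathcal S$ is $1$-Lipschitz and subadditive. Fix $M>0$, and let $\mathcal P$ be the set of Lipschitz paths $\sigma=(\lambda,\zeta):[0,1]\to(\R\times\C)\setminus\mathcal S$ with
\[
0<\lambda(0)=|\zeta(0)|<d/4,\qquad \lambda'=|\zeta'|,\qquad \int_0^1\frac{|\sigma'|}{\eta(\sigma)}\,\dd t<M.
\]
Given a path as in (a), replace a short initial piece by its chord, which can only decrease $\lambda$. The rest of the path then belongs to $\mathcal P$ if $M$ is large. So it is enough to continue $\hat f$ along the paths of $\mathcal P$.

For $\sigma\in\mathcal P$ we have $\eta(\sigma(0))=|\sigma(0)|$, and both $\log\eta(\sigma)$ and $\log|\sigma|$ vary by less than $M$. Thus $|\zeta|\le e^Md$ and $\eta(\sigma)\ge e^{-2M}|\zeta|$. If $p\notin U$, the point $(\max(\lambda,|p|),p)$ of $\mathcal S$ is within $\sqrt2\,|\zeta-p|$ of $\sigma$, because $|\zeta|\le\lambda$. Therefore
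\[
|\zeta-p|\ge\max\big(e^{-2M}|\zeta|/\sqrt2,\ d-|\zeta|\big),
\]
and all the paths $\zeta$ stay in one compact set $K\subset U$, which contains the disc $|\zeta|\le d/4$.

For $\sigma\in\mathcal P$ and $0\le v\le1$, define $\sigma_v=(\lambda_v,\zeta_v)$ by
\begin{equation}\label{eq flow}
\sigma_v'=\frac{\eta(\sigma_v)}{\eta(\sigma_v)+\eta(\sigma-\sigma_v)}\,\sigma',\qquad \sigma_v(0)=v\,\sigma(0).
\end{equation}
The denominator is at least $\eta(\sigma)$, so the fraction is Lipschitz in $\sigma_v$ with constant $1/\eta(\sigma)$. Uniqueness of solutions gives $\sigma_0=0$ and $\sigma_v+\sigma_{1-v}=\sigma$. Gr\"onwall's inequality gives $|\partial_v\zeta_v|\le\sqrt2\,e^M\lambda(0)$ almost everywhere. Moreover $|\sigma_v'|\le\eta(\sigma_v)|\sigma'|/\eta(\sigma)$, so $\sigma_v$ belongs to the same set $\mathcal P$ for $0<v\le1$.

Suppose that $\hat a$ and $\hat b$ are holomorphic for $|\zeta|<d/4$ and continue along all paths of $\mathcal P$. Write $\hat a(\sigma)$ for the value at the endpoint of $\sigma$. By Cauchy's theorem, integration over the moving contour $v\mapsto\zeta_v(t)$ continues $\hat a*\hat b$ along $\sigma$, and
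\begin{equation}\label{eq conv}
(\hat a*\hat b)(\sigma)=\int_0^1\hat a(\sigma_v)\,\hat b(\sigma_{1-v})\,\partial_v\zeta_v(1)\,\dd v.
\end{equation}

\emph{The algebra.} For $\Lambda>0$ let $w(\lambda)=\Lambda e^{2\Lambda\lambda}(1+\Lambda\lambda)^{-2}$. Then $w\ge\Lambda$, and splitting the convolution integral at its midpoint shows that $w*w\le8w$. Let $\A$ consist of the series $a$ whose Borel transform has the continuations above, and for which
\[
\|a\|=|a_0|+12e^M\sup_{\sigma\in\mathcal P}\frac{|\hat a(\sigma)|}{w(\lambda(0))}
\]
is finite. This norm is submultiplicative by \eqref{eq conv}, since $8\sqrt2<12$. It is also complete. Indeed, the inequality involving $M$ is strict, so every initial part of a given $\sigma\in\mathcal P$ can be prolonged within $\mathcal P$ by any sufficiently short segment. The norm therefore controls $\hat a$ on discs of a fixed radius along $\sigma$. So $\A$ is a Banach algebra, the coefficients $a_n$ are continuous on it, and $\|x\|=\bigO(1/\Lambda)$.

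The operator $\delta=x^2\partial_x$ kills constants and multiplies $\hat a$ by $\zeta$. Choose a cycle $\mathcal C$ in $U\setminus K$ with winding number $1$ around $K$ and $0$ around $\C\setminus U$. Then
\begin{equation}\label{eq resolvent}
(1+|\rho|)\,\|(\rho-\delta)^{-1}\|+\|\delta(\rho-\delta)^{-1}\|\le C\qquad\text{for }\rho\in\mathcal C,
\end{equation}
with $C$ independent of $\Lambda$.

\emph{The fixed point.} Write $f=x(1+\varphi)$. Then $x^{-1}\theta x$ is the operator $\delta_\varphi=(1+\varphi)(\delta+\alpha x)$, and \eqref{eq f} reads
\begin{equation}\label{eq fixed}
\varphi=\alpha\,H_1(\delta_\varphi)(x+x\varphi),\qquad\text{where } H_1(\rho)=F(\rho)-1/\rho.
\end{equation}
By \eqref{eq resolvent} there is $\epsilon_0>0$ such that $\|(\delta_\varphi-\delta)(\rho-\delta)^{-1}\|\le\frac12$ on $\mathcal C$ for all $\|\varphi\|\le\epsilon_0$ and all large $\Lambda$. The Neumann series then shows that
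\[
\frac1{2\pi i}\int_{\mathcal C}H_1(\rho)(\rho-\delta_\varphi)^{-1}\,\dd\rho
\]
is a bounded operator which is Lipschitz in $\varphi$, with bounds independent of $\Lambda$. Modulo any power of $x$ the operator $\delta_\varphi$ is nilpotent, so this integral is the formal operator $H_1(\delta_\varphi)$. Hence the right side of \eqref{eq fixed} has norm and Lipschitz constant $\bigO(\|x\|)$ on the ball $\|\varphi\|\le\epsilon_0$. For large $\Lambda$ it has a fixed point, which must be the formal solution. Thus $f\in\A$. If $F$ is meromorphic on $\C$, the sets $\Omega_\lambda$ are finite, and (a) is proved.

For (b), let $K$ be the union of the disc $|\zeta|\le d/4$ and a closed sector whose directions are interior to $\Sigma$. Let $\A$ now consist of the series with $\hat a$ holomorphic in the interior of $K$ and with finite norm $|a_0|+8\sup|\hat a(\zeta)|/w(|\zeta|)$. As $K$ is star-shaped, this is a Banach algebra. Let $\mathcal C$ be the boundary of $\Sigma\cup\{|\rho|\le d/2\}$. Then $|\rho-\zeta|\ge c(1+|\rho|+|\zeta|)$ on $\mathcal C\times K$ for some $c>0$, so \eqref{eq resolvent} holds. The integral over $\mathcal C$ converges absolutely by the decay of $H_1$, and the fixed point argument is unchanged. So $\hat f$ is holomorphic and of at most exponential growth in the interior of $K$.
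\end{proof}

\begin{remark}
Deforming the contour by flows like \eqref{eq flow} is the method of Sauzin \cite{Sau} and Kamimoto and Sauzin \cite{KS}, going back to \'Ecalle's symmetrically contractible paths \cite{Ec}. Exponential weights that make convolutions small are used in \cite{Cos}. What we add is a family of paths that is closed under \eqref{eq flow}. This yields a single Banach algebra, in which $H(\theta)$ makes sense without a finite system.
\end{remark}

\section{Asymptotic analysis}\label{sec asymptotics}

In this section we assume that $H$ has radius of convergence $R\in(0,\infty)$ and is meromorphic on a neighborhood of the disc $|\rho|\le R$. We call the poles on the circle $|\rho|=R$ \emph{dominant}. Asymptotic expansions are meant in the sense of Poincar\'e, and $\bigO(n^{-\infty})$ means $\bigO(n^{-J})$ for every $J$.

\subsection{The asymptotic expansion}

Let $p$ be a dominant pole of order $r$. For large $n$, the equation $\alpha H(pe^{-w})=n$ has $r$ small solutions $w=\omega(n)$. By Lagrange inversion they are the convergent series
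\begin{equation}\label{eq bk}
\omega(n)=\sum_{k\ge1}b_kn^{-k/r},\qquad b_k=\frac1k\,[w^{k-1}]\big(\alpha\,w^rH(pe^{-w})\big)^{k/r},
\end{equation}
one for each choice of the $r$th root. The substitution $\rho=pe^{-w}$ shows that $b_r=-\frac\alpha r\Res_pF$.

\begin{definition}\label{def mode}
A \emph{mode} $\mu$ is a dominant pole $p$ together with one of the $r$ series \eqref{eq bk}. Its \emph{growth} is $\Phi_\mu(n)=p^{-n}\,\Gamma(n+\beta_p)\,e^{Q_\mu(n)}$, where
\[
\beta_p=\alpha c_1p-\nu+\frac{r-1}{2r}-\frac\alpha r\Res_pF,\qquad
Q_\mu(n)=\sum_{k=1}^{r-1}\frac{r}{r-k}\,b_k\,n^{1-k/r}.
\]
\end{definition}

\begin{thm}\label{thm expansion}
There are $R'>R$, constants $S_\mu\in\C$, and sequences $u_\mu(n)\sim1+\sum_{k\ge1}d_{\mu,k}n^{-k/r}$, with $r$ the order of the pole of $\mu$, such that
\[
f_n=\sum_\mu S_\mu\,\Phi_\mu(n)\,u_\mu(n)+\bigO\big(n!\,(R')^{-n}\big).
\]
\end{thm}

We call the $S_\mu$ \emph{Stokes constants}. The proof uses the following estimate. For $0<t<2$ and a fixed integer $J\ge0$,
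\begin{equation}\label{eq binom}
\sum_{J<j\le n/2}t^j\binom{n-1}{j-1}^{-1}=\bigO(n^{-J}).
\end{equation}
Indeed, every factor of $\binom{n-1}{j-1}=\prod_{i=1}^{j-1}(n-j+i)/i$ is at least $2$, and each of the first $J$ factors is at least $n/(2J)$.

\begin{proof}[Proof of Theorem~\ref{thm expansion}]
Scale so that $R=1$. Choose $q\in(\frac12,1)$ such that the dominant poles are the only singularities of $H$ in $|\rho|\le1/q$. For a dominant pole $p$ of order $r$, let $E_p$ be spanned by $e_k=(1-\rho/p)^{-k}$ for $1\le k\le r$, and let $H_p\in E_p$ be the polar part of $H$. We have
\begin{equation}\label{eq jordan}
pBe_k=e_1+\dots+e_k.
\end{equation}
Let $E^0=\bigoplus_pE_p$, and let $E^1$ be the space of series $\sum v_k\rho^k$ with finite norm $\sum|v_k|q^{-k}$. Then $H$ lies in $E=E^0\oplus E^1$, and $B$ preserves both summands. On $E^1$ its norm is at most $q$. On $E^0$ we can choose the norm so that $\|B\|$ and $\|B^{-1}\|$ are as close to $1$ as we wish.

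\emph{Step 1: a linear recurrence.} Let $W_n=V_n/(n-1)!\in E$. Pairing the terms $j$ and $n-j$ of \eqref{eq rec} gives $W_n=\sum_{1\le j\le n/2}A_{n,j}W_{n-j}$, where
\[
A_{n,j}v=\frac{(j-1)!\,(n-j-1)!}{(n-1)!}\Big((n-j-\nu)\,\ell(W_j)\,Bv+(j-\nu)\,\ell(v)\,BW_j\Big),
\]
with an extra factor $\frac12$ if $j=n/2$. Thus $\|A_{n,j}\|\le C\|W_j\|\binom{n-1}{j-1}^{-1}$. In particular $\|W_n\|\le C\sum_j\|W_j\|\|W_{n-j}\|$, and comparison with the Catalan recurrence shows that $\kappa=\limsup\|W_n\|^{1/n}$ is finite.

Suppose that $\kappa>1$. Choose $t$ with $\max(1,\kappa/2)<t<\kappa$, and a norm with $\|B\|<t$. We have $A_{n,1}\to B$, and \eqref{eq binom} gives $\sum_{j\ge2}\|A_{n,j}\|t^{-j}=\bigO(1/n)$. So $\sum_j\|A_{n,j}\|t^{-j}\le1$ for large $n$. By induction $\|W_n\|t^{-n}$ is bounded, which is a contradiction. Hence $\kappa\le1$.

Let $\mathcal E$ be the space of sequences $z=(z_0,z_1,\dots)$ in $E$ with finite norm $\sup_jq^j\|z_j\|$. The vectors $Z_n=(W_n,\dots,W_1,0,\dots)$ satisfy
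\[
Z_n=T_nZ_{n-1},\qquad T_nz=\Big(\sum_{j\le n/2}A_{n,j}z_{j-1},\ z_0,\ z_1,\ \dots\Big).
\]
Since $\kappa\le1$ and $1/q<2$, the terms with $j>J$ have total norm $\bigO(n^{-J})$ by \eqref{eq binom}. Each remaining term is a rational function of $n$ for $n>2J$. So $T_n\sim\sum_{k\ge0}T^{(k)}n^{-k}$ in operator norm, and the terms $j=1,2$ give
\[
T^{(0)}z=(Bz_0,z_0,z_1,\dots),\qquad T^{(1)}z=\big(-\nu Bz_0+\alpha\,\ell(z_0)BH+f_2Bz_1,\ 0,\ \dots\big).
\]

\emph{Step 2: reduction to finite dimension.} Identify $v\in E^0$ with $(v,B^{-1}v,B^{-2}v,\dots)\in\mathcal E$, and let $\mathcal E^1=\{z:z_0\in E^1\}$. Then $\mathcal E=E^0\oplus\mathcal E^1$. The operator $T^{(0)}$ preserves both summands. It acts as $B$ on the first and has norm at most $q$ on the second. Write $T_n^{ij}$ for the blocks of $T_n$, and consider the maps
\[
\mathcal F_n(K)=(T_n^{10}+T_n^{11}K)(T_n^{00}+T_n^{01}K)^{-1}
\]
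on operators $K:E^0\to\mathcal E^1$. Fix $q<q_1<1$ and a norm on $E^0$ with $q_1\|B^{-1}\|<1$. Up to $\bigO(1/n)$ in value and derivative, $\mathcal F_n$ is the linear contraction $K\mapsto T^{(0)}KB^{-1}$. So for $n\ge n_0$ the $\mathcal F_n$ are uniform contractions of the unit ball. Define $K_{n_0}=0$ and $K_n=\mathcal F_n(K_{n-1})$.

This recursion has a formal solution $\sum_{k\ge1}K^{(k)}n^{-k}$, because $K\mapsto K-T^{(0)}KB^{-1}$ is invertible. The distance $\epsilon_n$ between $K_n$ and the sum of the first $J$ terms satisfies $\epsilon_n\le c\,\epsilon_{n-1}+\bigO(n^{-J-1})$ with $c<1$. Hence $K_n\sim\sum_{k\ge1}K^{(k)}n^{-k}$.

Write $Z_n=(X_n',K_nX_n'+Y_n)$ and $M_n=T_n^{00}+T_n^{01}K_{n-1}$. Then
\[
Y_n=(T_n^{11}-K_nT_n^{01})Y_{n-1},\qquad X_n'=M_nX_{n-1}'+T_n^{01}Y_{n-1}.
\]
The first equation gives $Y_n=\bigO(q_1^n)$. So $X_n=X_n'+\sum_{k>n}(M_k\cdots M_{n+1})^{-1}T_k^{01}Y_{k-1}$ differs from $X_n'$ by $\bigO(q_1^n)$, and
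\begin{equation}\label{eq finite}
X_n=M_nX_{n-1},\qquad \frac{f_n}{(n-1)!}=\ell_n(X_n)+\bigO(q_1^n).
\end{equation}
Here $\ell_n=\ell+\bigO(1/n)$ is a linear form on $E^0$. Both $\ell_n$ and $M_n$ have expansions in $1/n$, and
\[
M_nv=Bv+\frac1n\Big(f_2v-\nu Bv+\alpha\,\ell(v)\sum_pBH_p\Big)+\bigO(n^{-2}).
\]

\emph{Step 3: formal diagonalization.} A substitution $X_n=P_ny_n$ replaces $M_n$ by $P_n^{-1}M_nP_{n-1}$. The eigenvalues of $B$ on different $E_p$ are distinct. So a formal series $P_n=1+\sum_{k\ge1}P^{(k)}n^{-k}$ with off-diagonal coefficients removes the off-diagonal blocks order by order, and it changes the diagonal blocks only by $\bigO(n^{-2})$. The block on $E_p$, multiplied by $p$, is then
\begin{equation}\label{eq block}
N_n+\frac{pf_2-\nu pB}{n}+\bigO(n^{-2}),\qquad N_nv=pB\Big(v+\frac\alpha n\,\ell(v)H_p\Big).
\end{equation}
Since $\ell((1-\rho B)^{-1}H_p)=H_p(\rho)$, a number $e^w\ne1$ is an eigenvalue of $N_n$ exactly when $\alpha(H_p(pe^{-w})-H_p(0))=n$. This says that $\alpha H(pe^{-w})=n+\bigO(1)$. So the $r$ eigenvalues of $N_n$ are $\exp(\omega(n)+\bigO(n^{-1-1/r}))$, with $\omega$ as in \eqref{eq bk}.

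If $r=1$ the block is already diagonal. If $r\ge2$, put $\epsilon=n^{-1/r}$ and use the $n$-dependent coordinates $\epsilon^{-i}\ell((pB-1)^iv)$, $0\le i<r$, on $E_p$. By \eqref{eq jordan}, $\alpha\,\ell((pB-1)^{r-1}H_p)=b_1^r$. So in these coordinates $N_n=1+\epsilon C+\bigO(\epsilon^2)$, where $C$ is the companion matrix of $z^r-b_1^r$. Taking into account the change of coordinates from $n-1$ to $n$, the block \eqref{eq block} becomes
\begin{equation}\label{eq sheared}
N_n+\epsilon^r\Big(pf_2-\nu+\frac1r\diag(0,1,\dots,r-1)\Big)+\bigO(\epsilon^{r+1}).
\end{equation}
The eigenvalues $b$ of $C$ are distinct, with right eigenvectors $(b^i)_i$ and dual left eigenvectors $\frac1r(b^{-i})_i$. In this basis all diagonal entries of the bracket in \eqref{eq sheared} equal $pf_2-\nu+\frac{r-1}{2r}=\beta_p-b_r$. Its off-diagonal entries change the eigenvalues by $\bigO(\epsilon^{2r-1})$. So the eigenvalues of \eqref{eq sheared} are those of $N_n$ plus $(\beta_p-b_r)/n+\bigO(\epsilon^{r+1})$.

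A further formal substitution $P_n=\sum_{k\ge0}P^{(k)}\epsilon^k$, where $P^{(0)}$ has the columns $(b^i)_i$, makes the recurrence diagonal. Indeed, $P^{(k)}$ first appears at order $\epsilon^{k+1}$, through a commutator with the diagonalized $C$. Since $P_{n-1}-P_n=\bigO(\epsilon^{r+1})$, the diagonal entries agree with the eigenvalues of \eqref{eq sheared} up to $\bigO(\epsilon^{r+1})$.

For every $r\ge1$ we have now found one diagonal entry $\lambda_\mu(n)$ for each mode. It is a formal series in $n^{-1/r}$ with
\[
\log\big(p\lambda_\mu(n)\big)=\sum_{k=1}^{r-1}b_kn^{-k/r}+\frac{\beta_p}{n}+\bigO(n^{-1-1/r}).
\]

\emph{Step 4: actual solutions.} By Borel's lemma, all these formal series are asymptotic expansions of actual sequences. Let $P_n$ now denote the combined substitution. It is bounded, and its inverse grows at most polynomially. So \eqref{eq finite} becomes $y_n=(\diag(\lambda_\mu(n))+R_n)y_{n-1}$ with $R_n=\bigO(n^{-\infty})$. By the Euler-Maclaurin formula, $\Pi_\mu(n)=\prod_{n_0<k\le n}\lambda_\mu(k)$ is a nonzero constant times $p^{-n}n^{\beta_p}e^{Q_\mu(n)}$ times a sequence with an expansion $1+\sum_{k\ge1}d_k'n^{-k/r}$.

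Fix $\mu$, let $\mathbf e_\mu$ be the corresponding unit vector, and put $\pi_{\mu'}=\Pi_{\mu'}/\Pi_\mu$. We obtain a solution $y_n=\Pi_\mu(n)z_n$ if $z=\mathbf e_\mu+\mathcal Gz$, where the component $\mu'$ of $(\mathcal Gz)_n$ is
\[
\sum_{n_0<k\le n}\frac{\pi_{\mu'}(n)}{\pi_{\mu'}(k)}\frac{(R_kz_{k-1})_{\mu'}}{\lambda_\mu(k)}
\qquad\text{or}\qquad
-\sum_{k>n}\frac{\pi_{\mu'}(n)}{\pi_{\mu'}(k)}\frac{(R_kz_{k-1})_{\mu'}}{\lambda_\mu(k)}.
\]
We take the first sum if $\operatorname{Re}(Q_{\mu'}-Q_\mu)\to-\infty$. In that case $\pi_{\mu'}(n)/\pi_{\mu'}(k)$ is bounded for $k\le n$, and is $\bigO(n^{-\infty})$ for $k\le n/2$. Otherwise we take the second sum, in which this ratio is bounded by a fixed power of $k$. For large $n_0$, then, $\mathcal G$ is a contraction on bounded sequences, and its values are $\bigO(n^{-\infty})$.

This gives a basis of solutions $\Pi_\mu(n)(\mathbf e_\mu+\bigO(n^{-\infty}))$. Expand $P_n^{-1}X_n$ in this basis and apply $\ell_nP_n$. The sequence $\ell_n(P_n\mathbf e_\mu)$ has an expansion in $n^{-1/r}$ with constant term $1$. The theorem now follows from \eqref{eq finite} and Stirling's series for $\Gamma(n+\beta_p)/\Gamma(n)$.
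\end{proof}

\begin{remark}
Steps 3 and 4 follow the classical treatment of linear difference systems, by formal reduction \cite{BT} and Levinson's method \cite{BL}. We have carried them out to obtain $\beta_p$ and $Q_\mu$ in closed form.
\end{remark}

\subsection{The leading Stokes constant}

Suppose that $F$ has real coefficients, that $p$ is a real dominant pole, and that $F$ has no zero between $0$ and $p$. Then $H$ is positive on that segment. If $\alpha>0$, exactly one mode at $p$ has $b_1>0$. We call it the \emph{principal mode}, and write $\Phi_p$, $Q_p$ and $S_p$ for its data. The other modes at $p$ have smaller $\operatorname{Re}b_1$, so their growth is $\Phi_p(n)\,\bigO(n^{-\infty})$.

\begin{thm}\label{thm stokes}
Let $s<-1$ or let $s$ be a positive integer, and let $F$ and $p$ be as above. If $\Phi_\mu=\bigO(\Phi_p)$ for every mode with $S_\mu\ne0$, then $pS_p>0$.
\end{thm}

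The condition on $s$ admits all integers other than $0$ and $-1$, and it implies $\alpha>0$. The condition on the modes is automatic if $p$ is the only dominant pole. Neither the $c_k$ nor the $f_n$ need have constant sign. The positivity comes from a second Borel transform, taken in the logarithm of the momentum scale, in which variable the equation is autonomous (compare \cite{BK}).

\begin{proof}
Scale so that $p=1$. Let $r$ be the order of this pole, and drop the subscript $p$. Redefine finitely many values of $\Phi$ so that all are positive. We have $f_n=\bigO(\Phi(n))$ and $\Phi(n+1)/\Phi(n)\sim n$.

\emph{Step 1: a change of variable.} Define $\tau$ by $\dd\tau/\dd x=-1/(xf)$, and write
\[
\tau=\frac1x+f_2\log x+\psi(x),\qquad \psi\in x\R[[x]],\qquad e^{\rho\psi(x)}=\sum_{n\ge0}h_n(\rho)x^n.
\]
We claim that, uniformly for $|\rho|\le1$,
\begin{equation}\label{eq hn}
h_n(\rho)=\rho f_{n+2}/n+\bigO(\Phi(n)).
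\end{equation}
The argument is Bender's \cite{Ben}. If $\Psi>0$ and $\Psi(n+1)/\Psi(n)\sim n$, then \eqref{eq binom} gives $\sum_{j=1}^{n-1}\Psi(j)\Psi(n-j)=\bigO(\Psi(n-1))$. So if $a\in x\C[[x]]$ has coefficients $\bigO(\Psi(n))$, then $|[x^n]a^k|\le C^k\Psi(n-k+1)$ by induction. Hence $[x^n]\sum_{k\ge2}t_ka^k=\bigO(\Psi(n-1))$ for any exponentially bounded $t_k$. With $a=f/x-1$ this gives $n\psi_n=f_{n+2}+\bigO(\Phi(n+1))$, and with $a=\psi$ it then gives \eqref{eq hn}.

By formal inversion, $x$ is $\tau^{-1}$ times a power series in $\tau^{-1}$ and $\tau^{-1}\log\tau$. Let $\mathcal B$ be the termwise transform $\tau^{-a}\mapsto\rho^{a-1}/\Gamma(a)$, extended to logarithms by differentiating in $a$. It turns products into convolutions and $-\partial_\tau$ into multiplication by $\rho$. For $a>0$ put $Y_a=\mathcal B(x^a)$, and let $Y_0$ be the unit for convolution.

Since $-\partial_\tau=fx\partial_x$, we have $\theta=x^\nu(-\partial_\tau)x^{-\nu}$. So \eqref{eq f} says that $f=x^\nu H(-\partial_\tau)x^\alpha$. Together with $-\partial_\tau x^a=ax^af$, this gives
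\begin{equation}\label{eq volterra}
Y_a*Y_b=Y_{a+b},\qquad \rho\,Y_a=a\,Y_{a+\nu}*(HY_\alpha)\quad\text{if }a+\nu\ge0.
\end{equation}

To compute $Y_a$, write $\tau=z+\chi(z)$, where $z=1/x$ and $\chi(z)=-f_2\log z+\psi(1/z)$. Lagrange's reversion formula gives
\[
-\partial_\tau x^a=a\sum_{k\ge0}\frac{(-\partial_\tau)^k}{k!}\big(\chi(\tau)^k\tau^{-a-1}\big).
\]
Applying $\mathcal B$ and summing the exponential series, we obtain
\begin{equation}\label{eq Y}
Y_a(\rho)=a\,\rho^{a-1+f_2\rho}\sum_{n\ge0}\frac{h_n(\rho)\,\rho^n}{\Gamma(n+a+1+f_2\rho)}.
\end{equation}
By \eqref{eq hn} the sum is holomorphic for $|\rho|<1$. So $\rho^{1-a}Y_a$ is a convergent series in $\rho$ and $\rho\log\rho$, with constant term $1/\Gamma(a)$. The identities \eqref{eq volterra} therefore hold between functions: for small $\rho>0$ by termwise integration, and on all of $(0,1)$ by analyticity.

\emph{Step 2: positivity.} If $s<-1$, then $0<\nu<1$, and \eqref{eq volterra} gives
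\[
\rho Y_\alpha=\alpha\,Y_\alpha*Y_\nu*(HY_\alpha),\qquad \rho Y_\nu=\nu\,Y_\nu*Y_\nu*(HY_\alpha).
\]
Both functions are positive near $0$, and at a first zero of either one the right sides would be positive. So both are positive on $(0,1)$. If $s$ is a positive integer, the same argument applies to the equation $s\rho\,Y_{1/s}=H\cdot Y_{1/s}^{*(s+1)}$. In both cases it follows that $Y_\alpha$ and $Y_1$ are positive on $(0,1)$.

\emph{Step 3: a lower bound.} Let $I(\rho)=\exp\big(\alpha\int_{1/2}^\rho F\big)$. We show that
\begin{equation}\label{eq lower}
Y_\alpha(\rho)\ge c\,I(\rho)\qquad\text{for }\tfrac34\le\rho<1,
\end{equation}
with $c>0$. By \eqref{eq volterra} and positivity,
\[
Y_\alpha(\rho)\ge\int_{1/2}^\rho\frac\sigma\rho\,Y_1(\rho-\sigma)\,\alpha F(\sigma)\,Y_\alpha(\sigma)\,\dd\sigma.
\]
The function $Y_1$ is positive and continuous on $[0,\frac12]$, with $Y_1(t)=1+\bigO(t\log t)$. Hence $\frac\sigma\rho Y_1(\rho-\sigma)\ge\exp(-C(\rho-\sigma)^{1-1/(2r)})$. Distinguishing whether or not $\rho-\sigma\le(1-\sigma)^r$, we find
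\[
(\rho-\sigma)^{1-1/(2r)}\le(1-\sigma)^{r-1/2}+\frac{\rho-\sigma}{\sqrt{1-\sigma}}\le(1-\sigma)^{r-1/2}+2\sqrt{1-\sigma}-2\sqrt{1-\rho}.
\]
So $y(\rho)=e^{-2C\sqrt{1-\rho}}\,Y_\alpha(\rho)$ satisfies $y(\rho)\ge J(\rho):=\int_{1/2}^\rho ky$, where
\[
k(\sigma)=\alpha F(\sigma)e^{-C(1-\sigma)^{r-1/2}}=\alpha F(\sigma)+\bigO\big((1-\sigma)^{-1/2}\big).
\]
Then $J'\ge kJ$ and $J(\frac34)>0$. The error term in $k$ is integrable, so \eqref{eq lower} follows.

\emph{Step 4: the Stokes constant as a limit.} Put
\[
m_n(\rho)=n^{f_2(1-\rho)+b_r-\frac{r+1}{2r}}\,e^{Q(n)}\rho^n,\qquad \mathcal M(\rho)=\sum_{n\ge1}m_n(\rho).
\]
The exponent of $n$ equals $\beta-\alpha-f_2\rho$. So \eqref{eq hn}, \eqref{eq Y} and Stirling's formula give
\[
Y_\alpha(\rho)=\alpha\,\rho^{\alpha+f_2\rho}\sum_{n\ge1}\Big(\frac{f_{n+2}}{\Phi(n+2)}+o(1)\Big)m_n(\rho)+\bigO(1),
\]
where $o(1)$ refers to $n\to\infty$ and is uniform for $\frac12\le\rho<1$. Since $b_1>0$, Fatou's lemma gives $\mathcal M(\rho)\to\infty$ as $\rho\to1$.

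By Theorem~\ref{thm expansion} and our hypothesis, $f_{n+2}/\Phi(n+2)$ is $S+o(1)$ plus finitely many bounded sequences $\xi_n$ that come from dominant poles $p'\ne1$. Each of them satisfies $\xi_{n+1}/\xi_n\to1/p'$, while $m_{n+1}/m_n=\rho(1+o(1))$. Shifting the index gives $(1-1/p')\sum_n\xi_nm_n=o(\mathcal M)$ as $\rho\to1$. Therefore
\[
\alpha S=\lim_{\rho\to1^-}Y_\alpha(\rho)/\mathcal M(\rho).
\]
In view of \eqref{eq lower}, it remains to prove that $\mathcal M=\bigO(I)$.

If $r=1$, both $\mathcal M$ and $I$ are of exact order $(1-\rho)^{-b_1}$. Let $r\ge2$. Write $\rho=e^{-w}$ and $N=\alpha H(\rho)$, so that $w=\omega(N)$. Fix $t_0$ so large that $-\omega'(t)\ge ct^{-1-1/r}$ for $t\ge t_0$. We have $Q(n)+b_r\log n=\int_{t_0}^n\omega+\bigO(1)$. Also $\int_{t_0}^N\omega-wN$ differs from $\log I$ by a constant, since both have derivative $-N$ with respect to $w$. Hence, for $n\ge t_0$,
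\[
m_n(\rho)\le C\,I(\rho)\,n^{f_2(1-\rho)-\frac{r+1}{2r}}\exp\int_N^n\big(\omega(t)-w\big)\,\dd t.
\]
The integral is at most $-cN^{-1-1/r}(n-N)^2$ for $n\le2N$, and at most $-cN^{-1/r}(n-N)$ for $n\ge2N$. So the terms with $n\notin[N/2,2N]$ contribute $o(I)$. In the remaining terms $n^{f_2(1-\rho)}\to1$, and the Gaussian sum is $\bigO(N^{(r+1)/(2r)})$. Thus $\mathcal M=\bigO(I)$, and $S>0$.
\end{proof}

\subsection{Polynomials with real roots, and other examples}

We now return to $s=-2$, where $\nu=\alpha=\frac12$ and $g_n=2^{n-1}f_n$.

\begin{cor}\label{cor roots}
Let $F$ be given by \eqref{eq poly} with nonzero real $a_i$. Let $a$ be one of the $a_i$ of largest absolute value, and let $r$ be its multiplicity. If $-a$ is not among the $a_i$, then
\[
g_n\sim S\,(2a)^{n-1}\,\Gamma(n+\beta)\,e^{Q(n)}\Big(1+\sum_{k\ge1}d_kn^{-k/r}\Big)\qquad\text{with }S>0,
\]
where $Q=Q_{1/a}$ and
\[
\beta=\frac{a_1+\dots+a_m}{2a}-\frac{1+\Res_{1/a}F}{2r}.
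\]
If both $a$ and $-a$ occur, then $g_n$ is the sum of two sequences with expansions of this form. The one with the faster growth $\Gamma(n+\beta)e^{Q(n)}$ has $S>0$, and both do if the growths are equal.
\end{cor}

\begin{proof}
The function $F$ has no zeros, so each dominant pole has a principal mode. If there are two, the ratio of their growths tends in absolute value to $0$, $1$ or $\infty$. Theorem~\ref{thm stokes} applies to each principal mode of maximal growth. The non-principal modes and the error term of Theorem~\ref{thm expansion} are smaller by a factor $\bigO(n^{-\infty})$.
\end{proof}

\begin{example}[Simple largest root]
Let $0<a_1\le\dots\le a_{m-1}<a_m$. Then $Q=0$ and
\[
\beta=\frac{1}{2a_m}\sum_{i<m}a_i+\frac12\prod_{i<m}\frac{a_m}{a_m-a_i},
\]
which is the exponent $\beta_m$ of \cite[Theorem~4.1]{BDY}. So $\gamma$ belongs to the ring $\R^{2a_m}_{\beta_m}[[x]]$ of factorially divergent series, the index is $q=m$ as conjectured, and the Stokes constant is positive. The Yukawa, intermediate and $\phi^3$ examples have parameters $(1)$, $(1,2)$ and $(2,3,6)$. They give $\beta=\frac12$, $\frac54$ and $\frac{23}{12}$, in agreement with \cite{BD,BB,BDM}.
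\end{example}

\begin{example}[Equal roots]
If $a_1=\dots=a_m=1$, the principal mode has $\omega(n)=-\log(1-(2n)^{-1/m})$, and $\Res_1F=-1$. Hence, with $S>0$,
\[
g_n=S\,2^{n-1}\,\Gamma\Big(n+\frac m2\Big)\exp\Big(\frac m2\sum_{k=1}^{m-1}\frac{(2n)^{k/m}}{k(m-k)}\Big)\big(1+\bigO(n^{-1/m})\big).
\]
For $m=2$ the two modes carry the factors $e^{\pm\sqrt{2n}}$. They correspond to the factors $e^{\pm1/\sqrt x}$ in the transseries of \cite[Example~4.6]{BDY}. In spite of this second scale, Theorem~\ref{thm resurgence}(b) shows that ordinary Borel summation applies in every direction except the positive axis.
\end{example}

\begin{example}[Infinitely many poles]
Let $F(\rho)=\pi/\sin\pi\rho$. Then $\gamma$ is resurgent, and Borel summable in all non-real directions. Since $H$ is even, $g_n=0$ for even $n$. The dominant poles $\pm1$ both have $\beta_p=0$, and Theorem~\ref{thm stokes} applies to both. So $g_n=S\,2^{n-1}(n-1)!\,(1+\bigO(1/n))$ for odd $n$, with $S>0$.
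\end{example}

\begin{example}[A zero before the pole]\label{eg cot}
Let $\gamma=x/(1-x^2)$ and $\Theta=\gamma\cdot(2x\partial_x-1)$. The series $y=\sqrt{1-2Lx+x^2}$ satisfies $\partial_Ly=\Theta y$, so $e^{\pm\Theta}\sqrt{1+x^2}=1\mp x$. Thus $\sinh\Theta$ sends $\sqrt{1+x^2}$ to $-x$, and $\cosh\Theta$ sends it to $1$. It follows that
\[
(\Theta\coth\Theta)\,x=-\Theta1=\gamma,
\]
so $\gamma$ solves \eqref{eq gamma} for $F(\rho)=\coth\rho$. After scaling $\rho$ by $i\pi$, we find that
\[
F(\rho)=\pi\cot\pi\rho\qquad\text{gives}\qquad\gamma(x)=\frac{x}{1+\pi^2x^2}.
\]
This Mellin transform has the same poles as in the previous example, but the anomalous dimension converges. So the hypothesis on zeros cannot be dropped from Theorem~\ref{thm stokes}.
\end{example}

\section{Non-holonomicity}\label{sec holonomic}

A power series is \emph{holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Holonomic series are closed under sums, products and derivatives. We use the theorem of Harris and Sibuya \cite{HS}: if a power series $y$ with $y(0)\ne0$ and its reciprocal are both holonomic, then $y'/y$ is algebraic over $\C(x)$. The following result confirms the expectation in \cite[Remark~3.13]{BDY}, with no exceptional parameters.

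\begin{thm}\label{thm holonomic}
Let $s=-2$, and let $F$ be given by \eqref{eq poly} with $m\ge1$ and nonzero complex $a_i$. Then $\gamma$ is not holonomic.
\end{thm}

\begin{proof}
Let $P(\rho)=\prod_i(1-a_i\rho)$, so that $P(\Theta)\gamma=x$ with $\Theta=\gamma\cdot(2x\partial_x-1)$. Suppose that $\gamma$ is holonomic. Dividing the equation by $\gamma$ expresses $x/\gamma$ as a polynomial in $x$, $\gamma$ and derivatives of $\gamma$. So $x/\gamma$ is holonomic too, and $\gamma'/\gamma$ is algebraic. By induction, $\Theta^k\gamma$ is then $\gamma^{k+1}$ times an algebraic function. Hence $P(\Theta)\gamma=x$ is a nontrivial polynomial equation for $\gamma$ with algebraic coefficients, and $\gamma$ is algebraic.

Put $u=x^{-1/2}$ and $\partial_t=2x\gamma\,\partial_x$. Then $\partial_t(ua)=u\,\Theta a$ for every series $a$, and $\dot u=\partial_tu=-\gamma u$. So
\begin{equation}\label{eq auto}
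P(\partial_t)\,\dot u=-1/u.
\end{equation}
Let $\mathcal X$ be the compact Riemann surface with function field $\C(u,\dot u)$, and consider the meromorphic differential $\dd t=\dd u/\dot u$. The power series $\gamma$ defines a point of $\mathcal X$ at which $u$ has a simple pole and $\dd t\sim-u\,\dd u$ has a triple pole.

At a pole of $\dd t$ the vector field $\partial_t$ is holomorphic, so by \eqref{eq auto} $u$ does not vanish there. At any other point, let $t$ be the primitive of $\dd t$ that vanishes there, and expand $u$ as a Puiseux series in $t$. There are three cases.

If $u$ has a pole, the left side of \eqref{eq auto} is unbounded and the right side tends to $0$. So this does not happen.

Suppose that $u$ is finite and nonzero. A least non-integer exponent $e$ of $u$ would produce a term $t^{e-m-1}$ on the left of \eqref{eq auto}, while all non-integer exponents on the right are at least $e$. So $u$ and $\dot u$ are power series in $t$. As they generate the function field, $t$ is a local coordinate and $\dd t\ne0$.

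Finally, suppose that $u=u_0t^e+\dots$ with $u_0\ne0$ and $e>0$. The right side of \eqref{eq auto} has leading exponent $-e$. Negative exponents on the left arise only from non-integer exponents of $u$. If $e'$ is the least of these, then $e'-m-1=-e$. So $e$ is not an integer, $e=e'=(m+1)/2$, and $m$ is even. The leading coefficients determine $u_0^2$.

Put $D(z)=\prod_{i=0}^m(z-2i)$. For rational $z>m+1$, the coefficient of $t^{z/2}$ in $u$ first enters \eqref{eq auto} at order $t^{z/2-m-1}$, multiplied by a nonzero constant times $D(z)+D(m+1)$. This factor does not vanish. A rational root $z$ would be an integer, as $D$ is monic, and it would be odd, as $D(m+1)$ is odd. But $|D(z+2)/D(z)|=(z+2)/|z-2m|>1$ for odd $z\ge m+1$. Consequently $u$ lies in $t^e\C[[t]]$ and is determined up to sign, and the sign is changed by $t^{1/2}\mapsto-t^{1/2}$. Since $u$ and $\dot u$ generate the function field, there is only one such point of $\mathcal X$, and $t^{1/2}$ is a local coordinate there.

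The nonconstant function $u$ therefore has exactly one zero, of order $m+1$. This point is the only zero of $\dd t$, and it is a simple one. The divisor of a differential has degree at least $-2$, so $\dd t$ has no pole besides the triple pole found above. Then $u$ has a single simple pole, which contradicts its zero of order $m+1\ge2$.
\end{proof}

We have not found a closed form for the leading Stokes constant. Nor do our arguments decide whether the Stokes constants of non-real dominant poles vanish, or which of the more distant points of $\Omega_\lambda$ are true singularities. Example~\ref{eg cot} shows that the answers depend on more than the positions of the poles.

\end{document}
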